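\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WWKL}{\mathsf{WWKL}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\CDM}{\mathsf{CD}\text{-}\mathsf{M}}
\newcommand{\CDPB}{\mathsf{CD}\text{-}\mathsf{PB}}
\newcommand{\LwCA}{\mathsf{L_{\omega_1,\omega}}\text{-}\mathsf{CA}}
\newcommand{\RAN}{\mathsf{TR}\text{-}\mathsf{RAN}}
\newcommand{\GEN}{\mathsf{TR}\text{-}\mathsf{GEN}}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\HYP}{\mathit{HYP}}
\newcommand{\ock}{\omega_1^{ck}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title[The exact strength of Borel measurability]{The exact strength of measurability for completely determined Borel sets}
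\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the reverse math strength of Westrick's principle $\CDM$, which asserts the measurability of completely determined Borel sets.
\begin{enumerate}
\item Over $\RCA$, the theory $\WWKL+\CDM$ is equivalent to $\LwCA$ plus the statement that for each arithmetic transfinite recursion, some real is random relative to all the stages of the recursion that exist.
\item This theory is $\Pi^1_2$-conservative over $\ACA$, and it has an $\omega$-model in which weak $\Sigma^1_1$ choice fails.
\item An $\omega$-model of $\SAC$ can contain a $\Pi^1_1$-random relative to each of its elements and still fail $\CDM$.
\end{enumerate}
The analogous results hold for the property of Baire. It also follows that $\LwCA$ is strictly weaker than weak $\Sigma^1_1$ choice.
\end{abstract}

\maketitle

\section{Introduction}

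In second order arithmetic, membership in a Borel set is witnessed by an evaluation map, and the existence of such maps for all Borel codes is equivalent to $\ATR$ \cite{DFSW}. To study Borel sets below $\ATR$, Astor, Dzhafarov, Montalb\'an, Solomon and Westrick \cite{ADMSW} considered \emph{completely determined} codes, for which every real is assumed to have an evaluation map. They analyzed the principle $\CDPB$, which says that the sets so coded have the property of Baire. Westrick then analyzed the principle $\CDM$, which says that they are measurable.

\begin{theorem}[\cite{W}]\label{thm:W}
The theory $\WWKL+\CDM$ implies $\LwCA$ and is strictly weaker than $\ATR$. Each of its $\omega$-models contains a $\Delta^1_1(Z)$-random for each $Z$ in the model.
\end{theorem}

The same holds for $\CDPB$, with generics in place of randoms \cite{ADMSW}. These theorems give upper and lower bounds that do not meet. In this paper we replace them with equivalences.

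Let $\theta(n,a,Y)$ be an arithmetic formula, possibly with parameters, and let $\alpha$ be a well-order. Write $\alpha\uhr a=\{b: b<_\alpha a\}$ and $Y^{<a}=\{(n,b)\in Y: b<_\alpha a\}$. A \emph{$\theta$-hierarchy along $\alpha$} is a set $Y$ with
$$Y=\{(n,a): a\in\alpha \text{ and } \theta(n,a,Y^{<a})\}.$$
A \emph{stage} of $(\theta,\alpha)$ is a $\theta$-hierarchy along $\alpha\uhr a$ for some $a\in\alpha$. Whereas $\ATR$ says that every such recursion can be finished, the next principle asks only for a real that is random over as much of it as can be carried out.

\begin{definition}
The scheme $\RAN$ states, for each arithmetic $\theta$: for every well-order $\alpha$, there is a real that is Martin-L\"of random relative to every stage of $(\theta,\alpha)$. The scheme $\GEN$ is the same with ``weakly $1$-generic'' in place of ``Martin-L\"of random''.
\end{definition}

\begin{theorem}\label{thm:main}
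Over $\RCA$,
\begin{enumerate}
\item $\WWKL+\CDM$ is equivalent to $\LwCA+\RAN$;
\item $\CDPB$ is equivalent to $\LwCA+\GEN$.
\end{enumerate}
\end{theorem}

Since $\CDM$ holds vacuously when $\WWKL$ fails \cite[Proposition 4.3]{W}, this characterizes $\CDM$ in every model of $\RCA$. Neither conjunct on the right can be dropped, even over $\ACA$. Moreover, $\RAN$ cannot be replaced by the closure property in Theorem \ref{thm:W}.

\begin{theorem}\label{thm:converse}
There is an $\omega$-model of $\SAC$ which contains a $\Pi^1_1(Z)$-random and a $\Delta^1_1(Z)$-generic for each of its elements $Z$, and in which $\CDM$ and $\CDPB$ both fail.
\end{theorem}

We use Theorem \ref{thm:main} to strengthen the separation from $\ATR$ in two directions.

\begin{theorem}\label{thm:cons}
The theory $\WWKL+\CDM+\CDPB$ is $\Pi^1_2$-conservative over $\ACA$. In particular, its first-order part is Peano arithmetic.
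\end{theorem}

\begin{theorem}\label{thm:choice}
There is an $\omega$-model of $\WWKL+\CDM+\CDPB$ in which weak $\SAC$ fails.
\end{theorem}

Theorem \ref{thm:cons} does not extend to $\Pi^1_3$ sentences, since $\CDM$ is one. By Theorem \ref{thm:choice}, in the chain
$$\ATR\ \Rightarrow\ \SAC\ \Rightarrow\ \Delta^1_1\text{-}\mathsf{CA}_0\ \Rightarrow\ \text{weak }\SAC\ \Rightarrow\ \LwCA$$
only the last principle follows from $\WWKL+\CDM+\CDPB$. The theorem also shows that the last implication is strict. This is the one arrow in \cite[Figure 1]{ADMSW} that is not marked as strict there. The category parts of Theorems \ref{thm:converse} and \ref{thm:choice} address questions raised in \cite[Section 8]{ADMSW}. We do not know whether Theorem \ref{thm:main} remains true when $\theta$ is restricted to the relativized Turing jump.

Several of our tools come from earlier work. Recovering a Borel set by polling generic or random reals is the method of \cite{ADMSW} and \cite{W}, where it is applied in particular $\omega$-models. Our reversal uses a recursion that stops when its input is found to be non-random. This plays the role of the decorated trees of those papers, which Towsner, Weisshaar and Westrick \cite{TWW} also used to describe the completely determined Borel sets of $\HYP$. Theorem \ref{thm:cons} builds on the argument of Barwise and Schlipf \cite{BS}. Theorem \ref{thm:choice} uses Steel's tagged trees \cite{Steel}, and the main work is to find a property of Steel's extensions that survives the addition of random reals. For the measurability of analytic sets over $\ATR$, see Aguilera, Kouptchinsky and Yokoyama \cite{AKY}.

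\section{Notation and Preliminaries}

Our references are \cite{sosa} for reverse mathematics and \cite{Sacks,CY} for hyperarithmetic theory. The letters $\sigma,\tau,\rho$ range over $\omega^{<\omega}$ and $u,v,w$ over $2^{<\omega}$. Concatenation is written by juxtaposition, $[u]$ is the cylinder above $u$, and $\mu$ is the fair coin measure. Recall that $\ACA$ proves arithmetic transfinite induction, and hence the uniqueness of hierarchies along a well-order. It also proves that the Kleene--Brouwer order of a well-founded tree is a well-order. The \emph{level} $a$ of a hierarchy $Y$ is $Y_a=\{n:(n,a)\in Y\}$.

A \emph{Borel code} is a well-founded tree $T\subseteq\omega^{<\omega}$ with a clopen set attached to each leaf and one of $\bigcup,\bigcap$ attached to each other node. An \emph{evaluation map} for $X$ in $T$ is a function $T\to\{0,1\}$ that records membership of $X$ at the leaves, takes the maximum over the children at each $\bigcup$, and takes the minimum at each $\bigcap$. Such a map is unique if it exists. We write $X\in|T|$ if it exists and has value $1$ at the root, and $T_\sigma$ denotes the subcode at $\sigma$. The code is \emph{completely determined} if every $X$ has an evaluation map.

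A \emph{formula of $L_{\omega_1,\omega}$} is defined in the same way, with truth values at the leaves. The principle $\LwCA$ says that for any sequence of formulas, each of which has an evaluation map, the set of indices of the true ones exists. It is essentially due to Montalb\'an \cite{Mon}. It implies $\ACA$, follows from $\SAC$, and its $\omega$-models are closed under hyperarithmetic reduction. \emph{Weak $\SAC$} is the scheme
$$\forall n\,\exists! Y\,\chi(n,Y)\ \to\ \exists \langle Y_n\rangle\,\forall n\,\chi(n,Y_n)\qquad(\chi\text{ arithmetic}).$$

A $G_\delta$ set $\bigcap_k N_k$ is \emph{rapidly null} if each open set $N_k$ has measure less than $2^{-k}$, computed by summing over disjoint cylinders. The principle $\CDM$ says that for each completely determined $T$ there are $G_\delta$ sets $A$ and $C$ with $A^c\subseteq|T|\subseteq C$ and $A\cap C$ rapidly null. The principle $\CDPB$ says that for each such $T$ there are disjoint open sets $U,V$ with dense union such that, outside a meager $F_\sigma$ set, $U$ is contained in $|T|$ and $V$ in its complement.

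\begin{proposition}[{\cite[Proposition 4.6]{W}, \cite{ADMSW}}]\label{prop:lw}
Over $\RCA$, each of $\WWKL+\CDM$ and $\CDPB$ implies $\LwCA$.
\end{proposition}

We treat measure and category together. In the \emph{measure case}, a \emph{small set} is a rapidly null $G_\delta$ set. In the \emph{category case}, it is the union of a sequence of nowhere dense closed sets. ``Almost all'' means all outside some small set. A real is \emph{$Y$-typical} if it lies in no small set with a $Y$-computable code. This means Martin-L\"of random relative to $Y$ in the first case and weakly $1$-generic relative to $Y$ in the second. A $G_\delta$ set $\bigcap_kC_k$ is \emph{large} if every $C_k$ has measure $1$, respectively is dense. Statements in this terminology are asserted for both cases.

The following facts are classical, and their usual proofs go through in $\ACA$. The last one is generalized lowness and cone avoidance; see \cite{DH}.

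\begin{fact}[$\ACA$]\label{fact:low}
\leavevmode
\begin{enumerate}
\item Typicality and largeness are arithmetic properties. Any sequence of small sets is covered by one small set, no small set is all of $2^\omega$, and for each $Y$ almost all reals are $Y$-typical.
\item A $G_\delta$ set that contains almost all reals is large. One that omits almost all reals is not large.
\item For a fixed standard number $c$, if $X$ is $(V\oplus Y)^{(c)}$-typical, then $(V\oplus X)'\leq_T V'\oplus X$, and $Y\leq_T V\oplus X$ implies $Y\leq_T V$.
\end{enumerate}
\end{fact}

A real is $\Delta^1_1(Z)$-random, respectively $\Delta^1_1(Z)$-generic, exactly when it is $V$-typical for all $V\in\HYP(Z)$. The next facts are used only in constructing and examining $\omega$-models; see \cite{Sacks,CY}.

\begin{fact}\label{fact:hyp}
Let $Z$ be a real.
\begin{enumerate}
\item $\HYP(Z)$ is a model of $\SAC$.
\item For almost all $X$, each element of $\HYP(Z\oplus X)$ is computable from $V\oplus X$ for some $V\in\HYP(Z)$.
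\item A set of reals that is arithmetic in $Z$ and is not covered by a small set has an element in $\HYP(Z)$.
\item (Harrison) If a $Z$-computable linear order is ill-founded but has no descending sequence in $\HYP(Z)$, its well-founded part has type $\omega_1^Z$.
\item (Gandy) Each nonempty $\Sigma^1_1$ set has an element $X$ with $\omega_1^X=\ock$.
\item (Stern) A $\Delta^1_1(Z)$-random $X$ with $\omega_1^{Z\oplus X}=\omega_1^Z$ is $\Pi^1_1(Z)$-random.
\end{enumerate}
\end{fact}

\section{From measurability to randomness}

We begin by turning a recursion with a real parameter into a family of Borel codes.

\begin{lemma}[$\ACA$]\label{lem:codes}
Let $\psi(n,a,Y,X)$ be arithmetic and let $\alpha$ be a well-order. Write $\psi_X$ for $\psi$ with $X$ fixed. There is a family of Borel codes $\langle B_{n,a}: n\in\omega,a\in\alpha\rangle$ with the following property. If $Y$ is a $\psi_X$-hierarchy along $\alpha$, then $X$ has an evaluation map in each $B_{n,a}$, and $X\in|B_{n,a}|$ if and only if $(n,a)\in Y$.
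\end{lemma}

\begin{proof}
Write $\psi$ and $\neg\psi$ with negations only on atomic formulas. A \emph{position} is a triple $(\chi,\vec m,b)$, where $\chi$ is a subformula of one of these two formulas, $\vec m$ gives values to its free number variables, and $b\in\alpha$.

If $\chi$ begins with a quantifier or is a conjunction or disjunction, the successors of the position are its immediate instances, with the same $b$. Its label is $\bigcup$ for $\exists,\vee$ and $\bigcap$ for $\forall,\wedge$. If $\chi(\vec m)$ says $(m,c)\in Y$ with $c<_\alpha b$, the only successor is $(\psi,(m,c),c)$. If it says $(m,c)\notin Y$ with $c<_\alpha b$, the only successor is $(\neg\psi,(m,c),c)$. These two kinds of position are labeled $\bigcup$. All other literals are leaves. A literal about $X$ is labeled by the clopen set it defines. Any remaining literal is labeled $2^\omega$ or $\emptyset$ according to its truth value when $Y$ is empty.

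Let $B_{n,a}$ be the tree of finite sequences of successive positions starting at $(\psi,(n,a),a)$. An infinite path would yield a descending sequence in $\alpha$, so $B_{n,a}$ is well-founded. Given a $\psi_X$-hierarchy $Y$, assign to a node ending in $(\chi,\vec m,b)$ the truth value of $\chi(\vec m,Y^{<b},X)$. There are only finitely many $\chi$, so this map exists by arithmetic comprehension. It is an evaluation map with the required value at the root.
\end{proof}

The next lemma packs many codes into one, as in \cite[Proposition 4.10]{W}.

\begin{lemma}[$\ACA$]\label{lem:seq}
Assume $\CDM$ in the measure case and $\CDPB$ in the category case. For each sequence $\langle B_i\rangle$ of completely determined codes, there are a sequence $\langle C_i\rangle$ of $G_\delta$ sets and a small set outside which every $|B_i|$ agrees with $C_i$.
\end{lemma}

\begin{proof}
In $B_i$, replace each leaf label $K$ by $\{0^i1X: X\in K\}$, and let $B$ be the union of the resulting codes. To evaluate $0^i1X$ in $B$, use the evaluation map of $X$ on the $i$th subtree and the zero map on the others. The zero map evaluates $0^\omega$. So $B$ is completely determined, and $|B|$ agrees with a $G_\delta$ set $C$ outside a small set $N$. Put $C_i=\{X:0^i1X\in C\}$, and cover the sets $\{X:0^i1X\in N\}$ by one small set.
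\end{proof}

\begin{proposition}[$\ACA$]\label{prop:reversal}
$\CDM$ implies $\RAN$, and $\CDPB$ implies $\GEN$.
\end{proposition}

\begin{proof}
Suppose that every real fails to be typical for some stage of $(\theta,\alpha)$. Define
$$\psi(n,a,Y,X)\iff \theta(n,a,Y)\text{ and $X$ is $Y^{<b}$-typical for all }b\leq_\alpha a.$$

We claim that every $X$ has a $\psi_X$-hierarchy along all of $\alpha$. Take a $\theta$-hierarchy $Y$ along some $\alpha\uhr a$ such that $X$ is not $Y$-typical. By passing to the shortest restriction of $Y$ with this property, we may assume that $X$ is $Y^{<b}$-typical for all $b<_\alpha a$. Then $Y$ obeys the recursion for $\psi_X$ below $a$. From $a$ onward, that recursion calls for empty levels, because $Y^{<a}=Y$. So $Y$ itself is a $\psi_X$-hierarchy along $\alpha$.

The codes $B_{n,a}$ from Lemma \ref{lem:codes} are therefore completely determined. Take $G_\delta$ sets $C_{n,a}$ and a small set $N$ as in Lemma \ref{lem:seq}, and let
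$$H=\{(n,a): C_{n,a}\text{ is large}\}.$$
We show by arithmetic transfinite induction that $H$ is a $\theta$-hierarchy along $\alpha$. Suppose that $H^{<a}$ is a $\theta$-hierarchy along $\alpha\uhr a$. Let $X\notin N$ be $(H\oplus\alpha)$-typical. Then $X$ is $H^{<b}$-typical for all $b$, so $H^{<a}$ is also a $\psi_X$-hierarchy along $\alpha\uhr a$. By uniqueness, it is the restriction of the full $\psi_X$-hierarchy. Hence
$$X\in C_{n,a}\iff X\in|B_{n,a}|\iff\theta(n,a,H^{<a}).$$
This holds for almost all $X$, and the right side does not mention $X$. By Fact \ref{fact:low}(2), $(n,a)\in H$ if and only if $\theta(n,a,H^{<a})$. This completes the induction.

Now every stage of $(\theta,\alpha)$ is a restriction of $H$. So an $(H\oplus\alpha)$-typical real is typical for all of them, a contradiction.
\end{proof}

\section{From randomness to measurability}

The classical proof of measurability approximates the sets $|T_\sigma|$ by recursion along $T$. We take a real that is typical for all stages of this recursion, and use it to obtain the whole recursion at once by polling. For this to work, polling must return exactly the object that the recursion produces, so we need canonical names for the approximations. First we note that $\RAN$ and $\GEN$ supply more typicality than they state.

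\begin{lemma}[$\ACA$]\label{lem:jumps}
Assume $\RAN$ in the measure case and $\GEN$ in the category case, and let $k$ be a standard number. For all $\theta$, $\alpha$ and $Z$, some real is $(Z\oplus Y)^{(k)}$-typical for every stage $Y$ of $(\theta,\alpha)$.
\end{lemma}

\begin{proof}
Let $\theta^*$ describe the recursion whose level $a$ is
$$\{n:\theta(n,a,Y)\}\oplus(Z\oplus Y)^{(k)},$$
where $Y$ is read from the left halves of the earlier levels. If $Y$ is a $\theta$-hierarchy along $\alpha\uhr a$, then a $\theta^*$-hierarchy along $\{b:b\leq_\alpha a\}$ exists by arithmetic comprehension. It computes $(Z\oplus Y)^{(k)}$ and is a stage of $(\theta^*,\alpha+1)$. Apply the hypothesis to $(\theta^*,\alpha+1)$.
\end{proof}

\begin{lemma}[$\ACA$]\label{lem:names}
There are an arithmetic class of sets, called \emph{names}, and an arithmetic relation $X\in[U]$ between reals and names, with the following properties.
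\begin{enumerate}
\item From a clopen set, one can define arithmetically a name $U$ and a small set outside which $[U]$ agrees with that clopen set. From a sequence of names $\langle U^n\rangle$, one can do the same for $\bigcup_n[U^n]$ and for $\bigcap_n[U^n]$.
\item Each real $X$ uniformly computes a sequence of \emph{sample points} $X_j$, which are $Y$-typical whenever $X$ is. There is an arithmetic operator $\operatorname{Poll}$ such that, for each name $U$ and each $U$-typical $X$,
$$\operatorname{Poll}(X,\{j:X_j\in[U]\})=U.$$
\item If $T$ is completely determined and $|T|$ agrees with some $[U]$ outside a small set, then $T$ satisfies the conclusion of $\CDM$, respectively $\CDPB$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The measure case.} Consider sequences $U=\langle U_i\rangle$ of clopen sets with $\mu(U_i\sd U_l)\leq2^{-i}+2^{-l}$ for all $i,l$. Let $[U]$ be the set of reals that lie in all but finitely many $U_i$. For clopen $K$, put $d(K,U)=\lim_l\mu(K\sd U_l)$. The open set
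$$V_i(U)=\bigcup_{l\geq i}(U_l\sd U_{l+1})$$
has measure at most $3\cdot2^{-i}$, and outside it $[U]$ agrees with $U_i$. Fix an enumeration of the clopen sets. Call $U$ a name if each $U_i$ is the first $K$ with $d(K,U)\leq2^{-i}$.

For (1), we treat unions. Let $E_{m,l}=\bigcup_{n\leq m}U^n_l$ and
$$d^*(K)=\lim_m\lim_l\mu(K\sd E_{m,l}).$$
Let $m_i\geq i$ be least such that $\lim_l\mu(E_{m_i,l})$ is within $2^{-i}$ of $\sup_m\lim_l\mu(E_{m,l})$. The clopen set $F_i=\bigcup_{n\leq m_i}U^n_{n+i}$ has $d^*(F_i)\leq3\cdot2^{-i}$. So we may define $U_i$ to be the first $K$ with $d^*(K)\leq2^{-i}$. By the triangle inequality, $d(K,U)=d^*(K)$ for all $K$, and $U$ is a name. The open set
$$O_i=V_i(U)\cup(U_i\sd F_i)\cup\bigcup_nV_{n+i}(U^n)$$
has measure at most $13\cdot2^{-i}$, and outside it $[U]$ agrees with $\bigcup_{n\leq m_i}[U^n]$. Thus $[U]$ agrees with $\bigcup_n[U^n]$ outside the small set $\bigcap_k\bigcup_{i\geq k+5}O_i$. Intersections are dual. The argument did not use the minimality condition on the $U^n$, so applying it to constant sequences handles a clopen set.

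For (2), let $X_j$ be the $j$th column of $X$. Given $E\subseteq\omega$ and a clopen $K$, put
$$f(K)=\limsup_k\ 16^{-k}\,\bigl|\{j<16^k:\text{exactly one of $X_j\in K$ and $j\in E$ holds}\}\bigr|.$$
Let the $i$th term of $\operatorname{Poll}(X,E)$ be the first $K$ with $f(K)\leq2^{-i}$, or $\emptyset$ if there is none.

Fix a name $U$ and a clopen $K$. The set of $X$ such that $X_j\in V_{5k}(U)$ for some $j<16^k$ has measure at most $3\cdot2^{-k}$. Consider also the set of $X$ for which the proportion of $j<16^k$ with $X_j\in K\sd U_{5k}$ differs from $\mu(K\sd U_{5k})$ by at least $2^{-k}$. By Chebyshev's inequality, it has measure at most $4^{-k}$. Both sets are $\Sigma^0_1(U)$ uniformly in $k$, so a $U$-typical $X$ lies in them for only finitely many $k$. For such $X$ and for $E=\{j:X_j\in[U]\}$, it follows that $f(K)=d(K,U)$. Hence $\operatorname{Poll}(X,E)=U$.

For (3), let $\bigcap_kN_k$ be the small set, and put
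$$A_k=N_{k+1}\cup\bigcup_{l\geq k+3}U_l^c,\qquad C_k=N_{k+1}\cup\bigcup_{l\geq k+3}U_l.$$
Then $(\bigcap_kA_k)^c\subseteq|T|\subseteq\bigcap_kC_k$, and $A_k\cap C_k=N_{k+1}\cup V_{k+3}(U)$ has measure less than $2^{-k}$.

\emph{The category case.} A name is a set $U\subseteq2^{<\omega}$ that is closed under extension and contains each string above which it is dense. Let $[U]$ be the open set it generates.

For (1), the name for a clopen $K$ is $\{u:[u]\subseteq K\}$. The name for a union is the set of strings above which $\bigcup_nU^n$ is dense. It is correct on each real that meets or avoids $\bigcup_nU^n$. The name for an intersection is $\bigcap_nU^n$. It is correct on each real with an initial segment that either lies in $\bigcap_nU^n$ or has no extension in some $U^n$. In both cases these reals form a dense open set.

For (2), index the sample points by strings, with $X_v=vX$, and let $\operatorname{Poll}(X,E)$ be the set of $u$ all of whose extensions lie in $E$. If $u\in U$, then $vX\in[U]$ for all $v\succeq u$. If $u\notin U$, then some $v\succeq u$ has no extension in $U$, so $vX\notin[U]$.

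For (3), use $[U]$ and the open set generated by the strings with no extension in $U$.
\end{proof}

\begin{proposition}[$\RCA+\LwCA$]\label{prop:forward}
$\RAN$ implies $\CDM$, and $\GEN$ implies $\CDPB$.
\end{proposition}

\begin{proof}
Let $T$ be completely determined. Let $\alpha$ be its Kleene--Brouwer order, in which children precede their parent. Let $\theta$ describe the recursion whose level $\sigma$ is the name given by Lemma \ref{lem:names}(1), applied to the label of $\sigma$ if $\sigma$ is a leaf, and otherwise to the levels at its children, using the operation that labels $\sigma$. There is a standard $k$ such that this name and its accompanying small set are computable from $(T\oplus Y)^{(k)}$, where $Y$ is the hierarchy below $\sigma$. By Lemma \ref{lem:jumps}, fix $X$ that is $(T\oplus Y)^{(k)}$-typical for every stage $Y$.

Replacing each leaf label of $T_\sigma$ by its truth value at the sample point $X_j$ gives a formula of $L_{\omega_1,\omega}$ that has an evaluation map. By $\LwCA$, the sequence of sets
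$$E_\sigma=\{j:X_j\in|T_\sigma|\}\qquad(\sigma\in T)$$
exists. Let $H$ be the set with levels $H_\sigma=\operatorname{Poll}(X,E_\sigma)$. We prove the following arithmetic statement by transfinite induction on $\sigma$:
\begin{quote}
$H_\sigma$ is a name, it is the set that $\theta$ produces from $H^{<\sigma}$, and $E_\sigma=\{j:X_j\in[H_\sigma]\}$.
\end{quote}
Assume this below $\sigma$. Then $H^{<\sigma}$ is a stage. Let $U$ be the name that $\theta$ produces from it, and let $N_\sigma$ be the accompanying small set. By the choice of $X$, no $X_j$ lies in $N_\sigma$, and $X$ is $U$-typical. If $\sigma$ is a union node, then for every $j$,
$$X_j\in[U]\iff\exists n\ X_j\in[H_{\sigma n}]\iff\exists n\ j\in E_{\sigma n}\iff j\in E_\sigma,$$
where $n$ ranges over the numbers with $\sigma n\in T$. Intersection nodes are the same with $\forall$, and at a leaf the conclusion is immediate. So $E_\sigma=\{j:X_j\in[U]\}$, and Lemma \ref{lem:names}(2) gives $H_\sigma=U$. This completes the induction.

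The sequence $\langle N_\sigma\rangle$ is arithmetic in $H\oplus T$, so one small set $N$ covers it. For any real $W\notin N$, the map sending $\sigma$ to the truth value of $W\in[H_\sigma]$ is an evaluation map for $W$ in $T$. So outside $N$, the set $|T|$ agrees with the set named at the root. Now apply Lemma \ref{lem:names}(3).
\end{proof}

Since $\LwCA$ implies $\ACA$, and hence $\WWKL$, Theorem \ref{thm:main} follows from Propositions \ref{prop:lw}, \ref{prop:reversal} and \ref{prop:forward}.

\section{Closure under $\Delta^1_1$-randoms does not suffice}

The closure property in Theorem \ref{thm:W} comes from applying $\RAN$ to the jump. Indeed, let $\mathcal M$ be an $\omega$-model of $\LwCA+\RAN$ and let $Z\in\mathcal M$. If every ill-founded $Z$-computable tree has a path in $\mathcal M$, then $\mathcal M$ meets the nonempty $\Sigma^1_1(Z)$ set of $\Delta^1_1(Z)$-randoms. Otherwise $\mathcal M$ takes some ill-founded $Z$-computable order for a well-order. By Fact \ref{fact:hyp}(4), every element of $\HYP(Z)$ is computable from a stage in $\mathcal M$ of the jump hierarchy over $Z$ along this order. So $\RAN$ gives a $\Delta^1_1(Z)$-random.

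The converse fails because a model may also contain stages beyond the well-founded part.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Fact \ref{fact:hyp}(5), a sufficiently large finite fragment of $\mathsf{ZFC}$ has a countable $\omega$-model $\mathcal N$ coded by a real $N$ with $\omega_1^N=\ock$. Let $\mathcal M$ consist of the reals that $\mathcal N$ believes to be hyperarithmetic. By Fact \ref{fact:hyp}(1), Theorem \ref{thm:W} and \cite{ADMSW}, it is a theorem that $\HYP$ satisfies $\SAC+\neg\CDM+\neg\CDPB$. This theorem holds in $\mathcal N$, and satisfaction is absolute for $\omega$-models. So $\mathcal M$ satisfies that theory.

Some ill-founded computable linear order $\alpha$ is a well-order in $\mathcal N$, since otherwise Kleene's $\mathcal O$ would be arithmetic in $N$. As $\mathcal N$ contains every hyperarithmetic real, the well-founded part of $\alpha$ has type $\ock$.

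Let $Z\in\mathcal M$. The jump hierarchy $H$ over $Z$ along $\alpha$ exists in $\mathcal N$ and is hyperarithmetic there, so $H\in\mathcal M$. Since $\omega_1^Z=\ock$, the set $H$ computes every real that is truly hyperarithmetic in $Z$. By $\ACA$, the model $\mathcal M$ contains $H$-typical reals of both kinds. These are a $\Delta^1_1(Z)$-generic and a $\Delta^1_1(Z)$-random $R$. Finally $\omega_1^{Z\oplus R}\leq\omega_1^N=\ock$, so $R$ is $\Pi^1_1(Z)$-random by Fact \ref{fact:hyp}(6).
\end{proof}

\section{Bounded extensions and conservation}

Theorem \ref{thm:main} lets us build models of $\CDM$ by adding random reals while taking care that old recursions gain no new stages. In this section we compare models with a common first-order part, which may be nonstandard.

\begin{definition}
An extension $\mathcal M\subseteq\mathcal M'$ of models of $\ACA$ is \emph{bounded} if for each $W\in\mathcal M'$ there is a $V\in\mathcal M$ such that every $Y\in\mathcal M$ with $Y\leq_TW$ satisfies $Y\leq_TV$.
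\end{definition}

A composition of two bounded extensions is bounded.

\begin{lemma}\label{lem:chain}
Let $\mathcal M$ be the union of a chain $\mathcal M_0\subseteq\mathcal M_1\subseteq\cdots$ of bounded extensions. Suppose that for each $k$, and in each of the two cases, some real in $\mathcal M$ is typical for every element of $\mathcal M_k$. Then $\mathcal M$ satisfies $\ACA+\RAN+\GEN$. If in addition each $\mathcal M_k$ satisfies $\LwCA$, then $\mathcal M$ satisfies $\WWKL+\CDM+\CDPB$.
\end{lemma}

\begin{proof}
Clearly $\mathcal M$ satisfies $\ACA$ and is a bounded extension of each $\mathcal M_k$. Suppose that $\alpha$ and the parameters of $\theta$ lie in $\mathcal M_k$, that $\alpha$ is a well-order in $\mathcal M$, and that $Y\in\mathcal M$ is a $\theta$-hierarchy along $\alpha$. We claim that $Y\in\mathcal M_k$.

Let $V\in\mathcal M_k$ compute every element of $\mathcal M_k$ that is computable from $Y\oplus\alpha$. We show by arithmetic transfinite induction in $\mathcal M$ that $Y^{<a}\leq_TV$ for all $a\in\alpha+1$. Suppose this holds below $a$. By uniqueness of hierarchies in $\mathcal M$, we have $(n,b)\in Y^{<a}$ if and only if $b<_\alpha a$ and
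$$\exists e\ \bigl[\Phi_e^V\text{ is a $\theta$-hierarchy along $\alpha\uhr b$ and }\theta(n,b,\Phi_e^V)\bigr].$$
This is arithmetic in parameters from $\mathcal M_k$, so $Y^{<a}\in\mathcal M_k$. Since $Y^{<a}\leq_TY\oplus\alpha$, we get $Y^{<a}\leq_TV$. Taking $a$ to be the top element proves the claim.

By the claim, applied to the orders $\alpha\uhr a$, every stage in $\mathcal M$ of a recursion with data in $\mathcal M_k$ lies in $\mathcal M_k$. This gives $\RAN$ and $\GEN$.

Now suppose that each $\mathcal M_k$ satisfies $\LwCA$. Take a sequence of formulas in $\mathcal M_k$, each of which is well-founded and has an evaluation map in $\mathcal M$. An evaluation map is a hierarchy along the Kleene--Brouwer order of the formula, so each of these maps lies in $\mathcal M_k$. The set of indices of the true formulas then exists in $\mathcal M_k$. Thus $\mathcal M$ satisfies $\LwCA$, and Theorem \ref{thm:main} applies.
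\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Suppose that $\ACA$ does not prove $\forall Z\,\exists Y\,\varphi(Z,Y)$, where $\varphi$ is arithmetic. Take a countable recursively saturated model of $\ACA$ with a set $Z_0$ such that $\forall Y\,\neg\varphi(Z_0,Y)$. Given $Z_k$, recursive saturation provides an $X_k$ that is $Z_k^{(m)}$-typical for every standard $m$. We use measure when $k$ is even and category when $k$ is odd. Let $Z_{k+1}=Z_k\oplus X_k$. Let $\mathcal M_k$ consist of the sets that, in the sense of the model, are computable from $Z_k^{(m)}$ for some standard $m$.

Each $\mathcal M_k$ satisfies $\SAC$, by the argument of \cite{BS}. Namely, suppose every $n$ has a witness in $\mathcal M_k$ to an arithmetic formula $\chi(n,Y)$. Then a single $Z_k^{(m)}$ computes a witness for every $n$, since otherwise recursive saturation would give an $n$ with no witness in $\mathcal M_k$. Choosing least indices gives a sequence of witnesses in $\mathcal M_k$.

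By Fact \ref{fact:low}(3) and external induction on $m$, we have $Z_{k+1}^{(m)}\leq_TZ_k^{(m)}\oplus X_k$. By the same fact, any element of $\mathcal M_k$ that is computable from $Z_k^{(m)}\oplus X_k$ is computable from $Z_k^{(m)}$. So $\mathcal M_k\subseteq\mathcal M_{k+1}$ is bounded. The reals $X_k$ and $X_{k+1}$ are typical for every element of $\mathcal M_k$, one in each sense. By Lemma \ref{lem:chain}, $\bigcup_k\mathcal M_k$ satisfies $\WWKL+\CDM+\CDPB$, and it still satisfies $\forall Y\,\neg\varphi(Z_0,Y)$.
\end{proof}

The same chain can be built over the standard integers, starting from $Z_0=\emptyset$. Its union satisfies $\ACA+\RAN+\GEN$. By boundedness it omits $\emptyset^{(\omega)}$, so it fails $\LwCA$. On the other hand, $\HYP$ satisfies $\LwCA$ but neither $\CDM$ nor $\CDPB$. So both conjuncts in Theorem \ref{thm:main} are needed.

\section{$\CDM$ does not imply weak $\Sigma^1_1$ choice}

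We build a chain of bounded extensions in which a fixed tree gains one path at each step. The random reals must be added after the tree and its paths have been chosen, so we need a form of boundedness that is preserved when they are added.

A Borel probability measure on $2^\omega$ or on $2^\omega\times2^\omega$ is coded by a real that lists binary expansions of its values on the basic clopen sets. We say that a measure or a closed set is in $\HYP(Z)$ if it has a code there.

\begin{definition}
Let $Z\leq_T\widehat Z$. We call $\widehat Z$ \emph{tame over} $Z$ if for each $W\in\HYP(\widehat Z)$ there is a probability measure $\nu\in\HYP(Z)$ such that $\nu(C)>0$ for every closed set $C\in\HYP(Z)$ with $W\in C$.
\end{definition}

\begin{lemma}\label{lem:tamebounded}
If $\widehat Z$ is tame over $Z$, then $\HYP(Z)\subseteq\HYP(\widehat Z)$ is bounded.
\end{lemma}

\begin{proof}
Given $W\in\HYP(\widehat Z)$, let $W^*\in\HYP(\widehat Z)$ list all $W$-computable sets as its columns, and take a measure $\nu$ for $W^*$. Suppose that $Y\in\HYP(Z)$ is the $e$th column of $W^*$. The closed set of reals with $e$th column $Y$ has positive $\nu$-measure. So $Y$ is an atom of the distribution of the $e$th column under $\nu$. The atoms of a measure are computable from any code for it. Hence a code for $\nu$ computes every such $Y$.
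\end{proof}

\begin{lemma}\label{lem:preserve}
Let $\widehat Z$ be tame over $Z$. For almost all $X$:
\begin{enumerate}
\item $\HYP(Z)\subseteq\HYP(Z\oplus X)$ is bounded;
\item each tree in $\HYP(Z)$ with a path in $\HYP(Z\oplus X)$ has a path in $\HYP(Z)$;
\item $\widehat Z\oplus X$ is tame over $Z\oplus X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ satisfies Fact \ref{fact:hyp}(2) for both $Z$ and $\widehat Z$. Then (1) follows from Fact \ref{fact:low}(3).

For (2), consider the countably many sets $\{Y:\Phi_e^{V\oplus Y}\text{ is a path through }S\}$, where $V$ and the tree $S$ are in $\HYP(Z)$. Almost every $X$ avoids those that are covered by a small set. Each of the others has an element in $\HYP(Z)$ by Fact \ref{fact:hyp}(3), and this yields a path in $\HYP(Z)$.

We turn to (3). Each element of $\HYP(\widehat Z\oplus X)$ is $F(X)$ for one of countably many functions $F$, where $F(Y)=\Phi_e^{V\oplus Y}$ when this is an element of $2^\omega$, $F(Y)=0^\omega$ otherwise, and $V\in\HYP(\widehat Z)$. Each closed set in $\HYP(Z\oplus X)$ is the section $C_X$ of a closed set $C\subseteq2^\omega\times2^\omega$ in $\HYP(Z)$. So fix $F$. It suffices to define probability measures $\nu_X\in\HYP(Z\oplus X)$, for almost all $X$, such that for each such $C$ and almost all $X$,
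\begin{equation}\label{eq:goal}
F(X)\in C_X\ \implies\ \nu_X(C_X)>0.
\end{equation}

\emph{The measure case.} Let $\pi$ be the distribution of $(X,F(X))$ under $\mu$. It has a code in $\HYP(\widehat Z)$, and tameness gives a measure $\eta\in\HYP(Z)$ for this code. The codes of measures on $2^\omega\times2^\omega$ with first marginal $\mu$ form a $\Pi^0_1$ class that contains the code of $\pi$. By conditioning, we may assume that $\eta$ concentrates on this class. Let $\bar\pi=\int\pi'\,d\eta(\pi')$. Then $\bar\pi\in\HYP(Z)$ and its first marginal is $\mu$. By martingale convergence, the formula
$$\nu_X([w])=\lim_n2^n\,\bar\pi([X\uhr n]\times[w])$$
defines a probability measure for almost all $X$, and $\bar\pi(E)=\int\nu_X(E_X)\,d\mu(X)$ for every Borel set $E$. The measure $\nu_X$ has a code arithmetic in $\bar\pi\oplus X$.

Let $A$ be the Borel set on which \eqref{eq:goal} fails, so that $\bar\pi(C\cap(A\times2^\omega))=0$. Suppose $\mu(A)>0$, and choose $u$ with $\mu(A\cap[u])>\frac23\mu([u])$. The condition
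$$\pi'(C\cap([u]\times2^\omega))\geq\tfrac23\mu([u])$$
defines a closed set of codes, lying in $\HYP(Z)$, and it holds for $\pi'=\pi$. So it holds for a set of $\pi'$ of positive $\eta$-measure. Each such $\pi'$ with first marginal $\mu$ satisfies
$$\pi'(C\cap(A\times2^\omega))\geq\tfrac23\mu([u])-\mu([u]\setminus A)>0.$$
Integrating gives $\bar\pi(C\cap(A\times2^\omega))>0$, a contradiction.

\emph{The category case.} The function $F$ is continuous on a dense $G_\delta$ set $D$ coded in $\HYP(\widehat Z)$. Choose in $\HYP(\widehat Z)$ a family of points $Y_v\in D\cap[v]$, one for each string $v$. Regard $g=\langle F(Y_v):v\in2^{<\omega}\rangle$ as a single real, and let $\eta\in\HYP(Z)$ be a measure for $g$ given by tameness. For any $X$, let $\nu_{X,m}$ be the image of $\eta$ under $g'\mapsto g'(X\uhr m)$. By compactness, some subsequence of $\langle\nu_{X,m}\rangle_m$ converges weakly to a probability measure $\nu_X$ with a code arithmetic in $\eta\oplus X$.

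Fix $C$, and let $C^v$ be the projection of $C\cap([v]\times2^\omega)$ to the second coordinate. These sets are closed, they shrink as $v$ is extended, and $\bigcap_nC^{X\uhr n}=C_X$. The set $\{Y\in D:F(Y)\in C_Y\}$ is closed in $D$. So for almost all $X$, if $F(X)\in C_X$, then this set contains $D\cap[u]$ for some $u\prec X$. In that case $g$ lies in the closed set
$$\{g': g'(v)\in C^v\text{ for all }v\succeq u\},$$
which is in $\HYP(Z)$ and therefore has $\eta$-measure $\varepsilon>0$. Hence $\nu_{X,m}(C^{X\uhr n})\geq\varepsilon$ whenever $m\geq n\geq|u|$. Since $C^{X\uhr n}$ is closed, $\nu_X(C^{X\uhr n})\geq\varepsilon$. Letting $n$ grow gives $\nu_X(C_X)\geq\varepsilon$.
\end{proof}

The tree and its paths come from the following proposition. We identify a path with the set of its initial segments.

\begin{proposition}\label{prop:steel}
There are a tree $T\subseteq\omega^{<\omega}$ and paths $P_0,P_1,\dots$ through $T$, with $P_k(0)=k$, such that the reals $Z_k=T\oplus P_0\oplus\dots\oplus P_{k-1}$ satisfy the following for all $k$.
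\begin{enumerate}
\item The only paths through $T$ in $\HYP(Z_k)$ are $P_0,\dots,P_{k-1}$.
\item $Z_{k+1}$ is tame over $Z_k$.
\end{enumerate}
\end{proposition}

We use a version of the forcing in \cite{Steel}. The retagging lemma, the preservation of $\ock$ and part (1) are Steel's arguments. We include them because part (2) depends on the details of the setup.

A \emph{tag} is an ordinal below $\ock$ or the symbol $\infty$, which is greater than all ordinals. A \emph{tagged tree} is a nonempty tree $t\subseteq\omega^{<\omega}$, a function $h$ from $t$ to the tags, and a set of \emph{marked} nodes of $t$, such that:
\begin{itemize}
\item if $\sigma n\in t$, then $h(\sigma n)<h(\sigma)$ or $h(\sigma n)=h(\sigma)\in\{0,\infty\}$;
\item the marked nodes are closed under initial segments, are tagged $\infty$, and include all nodes of $t$ of length at most $1$;
\item each marked node other than the root has at most one marked child.
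\end{itemize}
A \emph{condition} is a finite tagged tree $p$, with tree $t_p$ and tags $h_p$. We write $q\leq p$ if $p$ is the restriction of $q$ to $t_p$, with the same tags and marks there. For $0<\delta<\ock$, let $p^\delta$ and $h^\delta$ be the results of changing all tags $\geq\delta$ to $\infty$. Then $p^\delta$ is again a condition.

Let $\Omega$ be the set of tagged trees on all of $\omega^{<\omega}$ in which every marked node has a marked child. The sets $[p]=\{x\in\Omega:x\text{ extends }p\}$ are nonempty and form a base for a Polish topology. Each $x\in\Omega$ determines the tree $T=\{\sigma:h(\sigma)>0\}$, a marked path $P_k$ through each $\langle k\rangle$, and hence the reals $Z_k$. For a Borel set $A\subseteq\Omega$, we say that $p$ \emph{forces} $A$ if $A$ is comeager in $[p]$.

The \emph{$k$-events} of rank $0$ are ``$\sigma\in T$'' and, for $\sigma(0)<k$, ``$\sigma$ is marked''. A $k$-event of rank $\beta>0$ has the form $\bigcap_n(\Omega\setminus A_n)$, where the $A_n$ are $k$-events of rank below $\beta$. We consider only $k$-events whose construction lies in $L_{\ock}$. If $B$ is a $\Delta^1_1$ set of reals, then ``$Z_k\in B$'' is a $k$-event, uniformly in a hyperarithmetic Borel code for $B$.

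Write $p\sim_{k,\gamma}q$ if $t_p=t_q$, $h_p^\gamma=h_q^\gamma$, and $p$ and $q$ mark the same nodes $\sigma$ with $\sigma(0)<k$.

\begin{lemma}[Retagging]\label{lem:retag}
\leavevmode
\begin{enumerate}
\item Let $\gamma>0$. If $p\sim_{k,\gamma+\omega}q$ and $r\leq p$, there is an $s\leq q$ with $s\sim_{k,\gamma}r$ whose tags outside $t_q$ are below $\gamma+\omega$ or equal to $\infty$.
\item If $A$ is a $k$-event of rank $\beta$ and $p\sim_{k,\omega(1+\beta)}q$, then $p$ forces $A$ if and only if $q$ does.
\item The forcing relation for $k$-events is $\Delta_1$ over $L_{\ock}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t_s=t_r$, and let $s$ agree with $q$ on $t_q$. Consider a new node $\sigma$. If $|\sigma|=1$, or if $\sigma$ is marked in $r$ and $\sigma(0)<k$, mark it and tag it $\infty$. Otherwise leave it unmarked, and tag it $h_r(\sigma)$ if this is below $\gamma$, and $\gamma+e(\sigma)$ if not. Here $e(\sigma)$ is the greatest size of a chain of proper extensions of $\sigma$ in $t_r$ whose $r$-tags are at least $\gamma$.

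The requirements on a tagged tree are immediate, except when $\sigma$ is tagged $\gamma+e(\sigma)$ and its parent $\tau$ is in $t_q$. In that case either $h_q(\tau)\geq\gamma+\omega$, or else $h_q(\tau)=h_r(\tau)>h_r(\sigma)\geq\gamma+e(\sigma)$. Either way the tag decreases.

(2) A condition $p$ forces ``$\sigma\in T$'' exactly when $|\sigma|\leq1$ or $\sigma$ has a positive tag in $p$. It forces ``$\sigma$ is marked'' exactly when $|\sigma|\leq1$ or $\sigma$ is marked in $p$. This settles rank $0$. A condition fails to force $\bigcap_n(\Omega\setminus A_n)$ exactly when some extension of it forces some $A_n$. Suppose $r\leq p$ forces $A_n$, which has rank $\beta'<\beta$. Apply (1) with $\gamma=\omega(1+\beta')$. By induction, the resulting $s\leq q$ forces $A_n$. The other direction is symmetric.

(3) By the previous argument with $q=p$, to decide whether $p$ forces an event of rank $\beta$ we need only search the extensions whose new tags are below $\omega(1+\beta)$ or equal to $\infty$. These form a set in $L_{\ock}$, so forcing is defined by $\Sigma_1$ recursion there.
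\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:steel}]
Fix $x\in\Omega$ generic over a countable transitive model of enough set theory, and let $h$, $T$, $P_k$ and $Z_k$ be the objects it determines. Call a condition \emph{true} if $x$ extends it. For each Borel set $A$ considered below, $x\in A$ if and only if some true condition forces $A$.

We first show that $\omega_1^{Z_k}=\ock$. Otherwise, for some $e$, the $e$th $Z_k$-c.e.\ relation is a well-order of $\omega$ of type $\ock$. For $\beta<\ock$, let $A_{n,\beta}$ be the $k$-event that $n$ has rank below $\beta$ in this relation. Some true $p$ forces $\bigcap_n\bigcup_\beta A_{n,\beta}$. So for each $n$ and each $q\leq p$, some extension of $q$ forces some $A_{n,\beta}$.

By Lemma \ref{lem:retag}(3) and $\Sigma_1$ collection, iterated $\omega$ times, there is a $\delta<\ock$ above the ordinal tags of $p$ with the following property. Whenever $q\leq p$ has all its ordinal tags below $\delta$, we can choose $\beta<\delta$ as above so that $\omega(1+\operatorname{rank}A_{n,\beta})+\omega\leq\delta$. For an arbitrary $q\leq p$, apply this to $q^\delta\leq p$. Since $q^\delta\sim_{k,\delta}q$, retagging gives an extension of $q$ that forces the same $A_{n,\beta}$. So $p$ forces $\bigcap_n\bigcup_{\beta<\delta}A_{n,\beta}$, a contradiction.

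It follows that each element of $\HYP(Z_k)$ is $F(Z_k)$ for some total $\Delta^1_1$ function $F$.

For (1), suppose that $F(Z_k)$ is a path through $T$ other than $P_0,\dots,P_{k-1}$. Choose an initial segment $\sigma$ of it, with $|\sigma|\geq2$, that lies on none of these paths. Then $h(\sigma)=\infty$. Some true $p$ with $\sigma\in t_p$ forces the $k$-event $A$ that $F(Z_k)$ is a path through $T$ extending $\sigma$. Take $\gamma\geq\omega(1+\operatorname{rank}A)$ above the ordinal tags of $p$. Form $q$ from $p$ by unmarking each $\tau\succeq\sigma$ that is tagged $\infty$ and giving it the tag $\gamma+i$, where $i$ is the rank of $\tau$ in the finite tree $t_p$. Then $q\sim_{k,\gamma}p$, so $q$ forces $A$. But $q$ gives $\sigma$ an ordinal tag, so $A\cap[q]=\emptyset$. This is a contradiction.

For (2), let $W=F(Z_{k+1})\in2^\omega$. Choose $\gamma<\ock$ so that forcing each of the events ``$w\prec F(Z_{k+1})$'' is invariant under $\sim_{k+1,\gamma}$, and let $\delta=\gamma+\omega$. Call a condition $q$ \emph{plausible} if $h_q=h^\delta\uhr t_q$ and $q$ agrees with $x$ about which nodes $\sigma\in t_q$ with $\sigma(0)<k$ are marked.

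By genericity, each node with an ordinal tag has children with every smaller tag, and each node tagged $\infty$ has infinitely many children tagged $\infty$. So $h$ is determined by the ranks of nodes in $T$, and $h^\delta$ is hyperarithmetic in $T$. Here we identify $\delta$ with a computable copy of it. By Lemma \ref{lem:retag}(3), the set
$$V=\{(q,w):q\text{ is plausible and forces }w\prec F(Z_{k+1})\}$$
is in $\HYP(Z_k)$. Let $\nu\in\HYP(Z_k)$ give positive mass to each $V'''$-computable real. We show that every closed set in $\HYP(Z_k)$ containing $W$ contains such a real.

For a nonempty $\rho\prec P_k$, let
$$S_\rho=\{w:\text{for infinitely many $j$, some $q$ that marks $\rho j$ has }(q,w)\in V\}.$$
This is a binary tree computable from $V''$. We claim that it is infinite. Fix $j$ and $n$, and consider any condition $p$ that tags $\rho j$ with $\infty$. Change its marks above $\langle k\rangle$ to be the initial segments of $\rho j$, and extend the result to a condition $r'$ that decides $F(Z_{k+1})\uhr n$. Changing the marks of $r'$ above $\langle k\rangle$ back to those of $p$ gives a condition $r\leq p$. By genericity, if $h(\rho j)=\infty$, then some true $r$ arises in this way. Then $(r')^\delta$ is plausible, marks $\rho j$, and decides $F(Z_{k+1})\uhr n$. There are infinitely many such $j$ and only finitely many strings of length $n$, which proves the claim. So $S_\rho$ has a $V'''$-computable path.

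Now let $C\in\HYP(Z_k)$ be closed with $W\in C$. Write $\{w:[w]\cap C=\emptyset\}=G(Z_k)$, where $G$ is a total $\Delta^1_1$ function. Take a true $p$, with $\langle k\rangle\in t_p$, which forces that no initial segment of $F(Z_{k+1})$ belongs to $G(Z_k)$. Let $\rho$ be the longest initial segment of $P_k$ in $t_p$. It suffices to show that $S_\rho\cap G(Z_k)=\emptyset$, for then every path through $S_\rho$ lies in $C$.

Suppose $w\in S_\rho\cap G(Z_k)$. Some true $p_1\leq p$ forces the $k$-event $w\in G(Z_k)$. Form $p_2$ from $p_1$ by unmarking all proper extensions of $\rho$. Then $p_2\leq p$, and $p_2$ forces $w\in G(Z_k)$ by Lemma \ref{lem:retag}(2). Hence $p_2$ forces $w\not\prec F(Z_{k+1})$.

Since $w\in S_\rho$, there are a $j$ with $\rho j\notin t_{p_2}$ and a plausible $q$ that marks $\rho j$ and forces $w\prec F(Z_{k+1})$. Enlarging $q$ while keeping it plausible, we may assume $t_{p_2}\subseteq t_q$. Let $q_0$ be the restriction of $q$ to $t_{p_2}$. Because $\rho j\notin t_{p_2}$, the nodes above $\langle k\rangle$ that $q_0$ marks are exactly the nonempty initial segments of $\rho$. The same is true of $p_2$. Together with plausibility, this gives $q_0\sim_{k+1,\delta}p_2$. By Lemma \ref{lem:retag}(1) applied to $q\leq q_0$, there is an $s\leq p_2$ with $s\sim_{k+1,\gamma}q$. Then $s$ forces $w\prec F(Z_{k+1})$, a contradiction.
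\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:choice}]
Take $T$, $P_k$ and $Z_k$ from Proposition \ref{prop:steel}. We choose reals $X_0,X_1,\dots$ in turn, writing
$$Z_{k,j}=Z_k\oplus X_0\oplus\dots\oplus X_{j-1}.$$
Suppose that $Z_{k+1,j}$ is tame over $Z_{k,j}$ for all $k$, as is the case when $j=0$. Use measure if $j$ is even and category if $j$ is odd. Almost every real is typical for all elements of $\bigcup_k\HYP(Z_{k,j})$ and satisfies the conclusions of Lemma \ref{lem:preserve} for all the pairs $Z_{k,j}\leq_TZ_{k+1,j}$. Let $X_j$ be such a real. By Lemma \ref{lem:preserve}(3), the construction can continue.

Let $\mathcal M_k=\HYP(Z_{k,k})$ and $\mathcal M=\bigcup_k\mathcal M_k$. Both extensions in
$$\mathcal M_k\subseteq\HYP(Z_{k+1,k})\subseteq\mathcal M_{k+1}$$
are bounded, the first by Lemma \ref{lem:tamebounded} and the second by Lemma \ref{lem:preserve}(1). Each $\mathcal M_k$ satisfies $\LwCA$. The reals $X_k$ and $X_{k+1}$ are typical for all elements of $\mathcal M_k$, one in each sense. By Lemma \ref{lem:chain}, $\mathcal M$ satisfies $\WWKL+\CDM+\CDPB$.

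Suppose that $\mathcal M_k$ contains a path through $T$ other than $P_0,\dots,P_{k-1}$. Let $\sigma$ be an initial segment of it that lies on none of these. By $k$ applications of Lemma \ref{lem:preserve}(2), the tree of nodes of $T$ comparable with $\sigma$ has a path in $\HYP(Z_k)$. This contradicts Proposition \ref{prop:steel}(1).

Thus the paths through $T$ in $\mathcal M_k$ are exactly $P_0,\dots,P_{k-1}$. In $\mathcal M$, each number $n$ therefore begins exactly one path through $T$, namely $P_n$. But the sequence $\langle P_n\rangle_{n\in\omega}$ lies in no $\mathcal M_k$. So weak $\SAC$ fails in $\mathcal M$.
\end{proof}

\begin{thebibliography}{ADMSW20}

\bibitem[AKY26]{AKY}
J.~P. Aguilera, T.~Kouptchinsky, and K.~Yokoyama.
The reverse mathematics of analytic measurability.
arXiv:2603.22503, 2026.

\bibitem[ADMSW20]{ADMSW}
E.~P. Astor, D.~Dzhafarov, A.~Montalb\'an, R.~Solomon, and L.~B. Westrick.
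The determined property of Baire in reverse math.
\emph{J. Symb. Log.}, 85(1):166--198, 2020.

\bibitem[BS75]{BS}
J.~Barwise and J.~Schlipf.
On recursively saturated models of arithmetic.
In \emph{Model Theory and Algebra}, Lecture Notes in Math. 498, pages 42--55. Springer, 1975.

\bibitem[CY15]{CY}
C.~T. Chong and L.~Yu.
\emph{Recursion Theory: Computational Aspects of Definability}.
De Gruyter, 2015.

\bibitem[DH10]{DH}
R.~G. Downey and D.~R. Hirschfeldt.
\emph{Algorithmic Randomness and Complexity}.
Springer, 2010.

\bibitem[DFSW21]{DFSW}
D.~Dzhafarov, S.~Flood, R.~Solomon, and L.~Westrick.
Effectiveness for the dual Ramsey theorem.
\emph{Notre Dame J. Form. Log.}, 62(3), 2021.

\bibitem[Mon06]{Mon}
A.~Montalb\'an.
Indecomposable linear orderings and hyperarithmetic analysis.
\emph{J. Math. Log.}, 6(1):89--120, 2006.

\bibitem[Sac90]{Sacks}
G.~E. Sacks.
\emph{Higher Recursion Theory}.
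Springer, 1990.

\bibitem[Sim09]{sosa}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
Cambridge University Press, second edition, 2009.

\bibitem[Ste78]{Steel}
J.~R. Steel.
Forcing with tagged trees.
\emph{Ann. Math. Logic}, 15(1):55--74, 1978.

\bibitem[TWW23]{TWW}
H.~Towsner, R.~Weisshaar, and L.~Westrick.
Borel combinatorics fail in HYP.
\emph{J. Math. Log.}, 23(2), 2023. arXiv:2106.13330.

\bibitem[Wes20]{W}
L.~Westrick.
Completely determined Borel sets and measurability.
arXiv:2001.01881, 2020.

\end{thebibliography}

\end{document}
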